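# Correlated atom beams in exactly prescribed modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give in closed form a pump that makes four-wave mixing in an atomic waveguide emit twin beams into chosen wave packets and no others. The momenta, shapes and populations of the packets are free, and each beam may contain one mode or any number of modes, even infinitely many. Within Bogoliubov theory, a harmonic guide yields the chosen state exactly in half a trap period, whatever the gain. In a free guide or an optical lattice the error falls faster than any power of the duration.

---

A photon pair source is most useful when one can choose the modes it populates. This becomes difficult at high gain, where time ordering mixes the modes and makes them depend on the brightness [1,2]. Pumps have been designed by numerical optimization [3] and, for the discrete frequencies of a parametric oscillator, by a closed-form projection [4]. Atom optics now has the same need, since atom pairs have been used for Hong-Ou-Mandel interference [5], four-mode interferometry [6] and a Bell test [7]. These experiments select the useful modes from a multimode emission.

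Bonneau *et al.* [8], building on Ref. [9], obtained two beams of tunable momentum and population from a condensate in a moving lattice. Each beam held about ten longitudinal modes, and the cross correlation was five times wider than the local one, which limits interference contrast. Other sources approach a single pair of modes by means of transverse de-excitation [10], parametric modulation [11], a cavity [12], or spin mixing in a trap followed by a momentum kick [13]. Their mode shapes are inherited from the apparatus, and unwanted modes are suppressed only approximately. Theory has mainly addressed the forward problem of finding the modes emitted by a given pump [14].

Here we solve the inverse problem. Given a twin-beam state, we find a local pump that produces it, with no expansion in the gain and no linearization of the dispersion relation. To our knowledge this has not been done for atoms in a continuum. The tool is the binary Darboux transformation [15], in the form used by Kakei for the Hirota-Ohta equations [16,17]. When wave-packet spreading is neglected, our simplest pump has the form of Kaup's three-wave lump [18]. What we add is a choice of transformation that is regular at every gain, the identification of the quantum state it creates, and its realization by four-wave mixing. The work is entirely theoretical.

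We set $\hbar=2m=1$ and write a prime for $\partial_x$. The emitted atoms occupy one transverse mode of a guide, with Hamiltonian

$$H=\int dx\left[\psi^\dagger(h+V)\psi+\tfrac12\Delta\,\psi^{\dagger2}+\tfrac12\Delta^*\psi^2\right],\qquad h=-\partial_x^2+U. \tag{1}$$

The controls are a real potential $V(x,t)$ and a pairing field $\Delta(x,t)$. The background $U(x,t)$ is any smooth real potential whose second and higher $x$ derivatives are bounded, such as a trap, gravity or a moving lattice. The evolution under $h$ is then unitary and preserves smooth, rapidly decreasing functions [19]. The vector $\chi=(\psi,\psi^\dagger)^T$ obeys

$$i\sigma\partial_t\chi=(h+\mathcal V)\chi,\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \mathcal V=\begin{pmatrix}V&\Delta\\ \Delta^*&V\end{pmatrix}. \tag{2}$$

The desired modes of the two beams form rows $f=(f_1,f_2,\dots)$ and $g=(g_1,g_2,\dots)$ of solutions of $i\partial_tf=hf$. They are smooth and rapidly decreasing, as $\ell^2$-valued functions if there are infinitely many. We normalize them by

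$$\int f^\dagger f=\int g^\dagger g=\Lambda=\mathrm{diag}(\lambda_j),\qquad \int f^\dagger g=0,\qquad \lambda=\max_j\lambda_j<1. \tag{3}$$

The target state is

$$|Z\rangle\propto\exp\left[\tfrac12\iint Z(x,y)\psi^\dagger(x)\psi^\dagger(y)\right]|0\rangle,\qquad Z(x,y)=f(x)g(y)^T+g(x)f(y)^T. \tag{4}$$

It is a product of two-mode squeezed vacua, with a mean number $N_j=\lambda_j^2/(1-\lambda_j^2)$ of atoms in each of the modes $f_j$ and $g_j$.

The principle is to pump while $g$ overtakes $f$. The amplitude $f(x)g(y)$, restricted to $x<y$, vanishes before the crossing and is complete after it. Once symmetrized, it has a kink at $x=y$ proportional to the Wronskian $fg'-f'g$, and such a kink is what a local pairing field produces. To correct this picture for stimulated emission, define

$$F=\int_x^\infty f^\dagger f,\qquad G=\int_{-\infty}^x g^\dagger g,\qquad J=\int_{-\infty}^x f^\dagger g=-\int_x^\infty f^\dagger g .$$

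For one mode per beam the pump is

$$\Delta=\frac{2(fg'-f'g)}{\tau},\qquad V=-2(\ln\tau)'',\qquad \tau=1-FG-|J|^2. \tag{5}$$

In general, with a star denoting entrywise conjugation, let

$$\Phi=\begin{pmatrix}f&g&0&0\\0&0&f^*&g^*\end{pmatrix},\qquad 
\Gamma=\begin{pmatrix}-F&J&0&-1\\ J^\dagger&G&1&0\\ 0&1&F^*&-J^*\\ -1&0&-J^T&-G^*\end{pmatrix}. \tag{6}$$

The pump is then

$$V=-2\,\partial_x(\Phi\Gamma^{-1}\Phi^\dagger)_{11},\qquad \Delta=-2\,(\Phi\Gamma^{-1}\Phi'^\dagger)_{12}. \tag{7}$$

Its accuracy depends only on the gain and on how complete the crossing is. With $|f|^2=\sum_j|f_j|^2$, we measure the crossing by

$$p(t)=\iint_{x<y}|f(x)|^2|g(y)|^2,\qquad q(t)=\iint_{x>y}|f(x)|^2|g(y)|^2 .$$

Our main result is the following. *The fields (7) are smooth and rapidly decreasing in $x$ for every $\lambda<1$. Apply them to the vacuum from $t_0$ to $t_1$. Let $\mathcal F$ be the squared overlap of the final state with $|Z(t_1)\rangle$, and let $N_{\rm out}$ be the mean number of atoms outside the prescribed modes. Then*

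$$1-\mathcal F\le\tfrac12\sinh^2\epsilon,\qquad N_{\rm out}\le\sinh^2\epsilon,\qquad \epsilon=\frac{3\left[\sqrt{p(t_0)}+\sqrt{q(t_1)}\right]}{(1-\lambda)^{5/2}}. \tag{8}$$

In a harmonic guide, $U=\omega^2x^2/4$, the error can be made zero. Choose $f(t_1)$ supported in $x<0$ and $g(t_1)$ in $x>0$, so that $q(t_1)=0$. Half a period of evolution reflects every wave function through the origin, so $p(t_0)=0$ for $t_0=t_1-\pi/\omega$. *The target is therefore reached exactly in half a trap period, at any population.*

This covers every joint amplitude $f(x)g(y)^T$ that is smooth, has compact support in $x<0<y$, and has operator norm below one. To see this, write its Schmidt decomposition as $\sum_j\lambda_j\varphi_j(x)\gamma_j(y)$. Smoothness makes $\lambda_j$ decay faster than any power of $j$, and gives $\|\varphi_j\|_{H^s}=O(1/\lambda_j)$ in every Sobolev norm. Interpolation between $L^2$ and $H^{4s}$ improves this to $O(\lambda_j^{-1/4})$. Hence $\sum_j\lambda_j\|\varphi_j\|_{H^s}^2$ converges, and likewise for $\gamma_j$. The rows $f_j=\sqrt{\lambda_j}\varphi_j$ and $g_j=\sqrt{\lambda_j}\gamma_j$ thus have the required regularity.

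The pump can be built from a spin-1 condensate. Spin-changing collisions [20,21] and coherently coupled condensates [22] are both known sources of pairs. We combine them, and obtain the light fields by prescribing the condensate wave function, as in Ref. [23]. The condensate has amplitudes $\Psi_\pm$ in the sublevels $\pm1$, which see a common potential $U_p$ and a Raman coupling $R$. The beams appear in the initially empty sublevel $0$, which sees a potential $U_b$.

The interaction energy density is $\frac12:\!(c_0\rho^2+c_2\mathbf s^2)\!:$, with $\rho$ and $\mathbf s$ the number and spin densities [24] and $c_2\neq0$. Every term contains an even number of operators of sublevel $0$. At quadratic order this sublevel therefore decouples from the fluctuations of the pump, and it obeys Eq. (1) with

$$\Delta=2c_2\Psi_+\Psi_-,\qquad U+V=U_b+(c_0+c_2)n, \tag{9}$$

where $n=n_++n_-$ and $n_\pm=|\Psi_\pm|^2$. The second relation fixes $U_b$.

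To satisfy the first, take any smooth static density with $|c_2|n(x)>|\Delta(x,t)|$ throughout the pulse. A Lorentzian of sufficient height will do, so the atom number can be finite. Set

$$n_\pm=\frac{n\pm\sqrt{n^2-|\Delta|^2/c_2^2}}{2},\qquad \Psi_+=\sqrt{n_+}\,e^{i\theta},\qquad \Psi_-=\frac{\Delta\,e^{-i\theta}}{2c_2\sqrt{n_+}},$$

$$\theta=-\int_0^x\frac{\mathrm{Im}(\Delta^*\Delta')}{4c_2^2\,n_+(n_+-n_-)} .$$

This phase makes the total current vanish. Define

$$r_\pm=i\partial_t\Psi_\pm+\Psi_\pm''-[c_0n\pm c_2(n_+-n_-)]\Psi_\pm .$$

The Gross-Pitaevskii equations read $r_+=U_p\Psi_++R^*\Psi_-$ and $r_-=U_p\Psi_-+R\Psi_+$. They hold exactly for

$$U_p=\frac{\mathrm{Re}(\Psi_+^*r_+-\Psi_-^*r_-)}{n_+-n_-},\qquad R=\frac{r_--U_p\Psi_-}{\Psi_+}. \tag{10}$$

The second equation holds by the definition of $R$. Multiply the first by $\Psi_+^*$ and eliminate $R$. Its real part is then the definition of $U_p$. Its imaginary part is $\mathrm{Im}(\Psi_+^*r_++\Psi_-^*r_-)=0$, the continuity equation, which holds because $n$ is static and the current is zero.

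In the half-period protocol, $f$ and $g$ have disjoint supports at $t_0$ and $t_1$. Then $J=0$, and $\Delta$ contains only products of $f$ with $g$, so it vanishes. The condensate thus starts and ends fully polarized.

We now prove Eq. (8) in four steps. The first is to show that the fields are regular. Write $\Gamma=C+\mathrm{diag}(D,-D^*)$, where $C$ collects the entries $\pm1$ in Eq. (6), so that $C=C^\dagger=C^{-1}$, and

$$D=\begin{pmatrix}-F&J\\J^\dagger&G\end{pmatrix}=\int_{-\infty}^x(f,g)^\dagger(f,g)-\mathrm{diag}(\Lambda,0).$$

The integral lies between $0$ and $\mathrm{diag}(\Lambda,\Lambda)$, so $\|D\|\le\lambda$. It follows that

$$\|\Gamma^{-1}\|\le(1-\lambda)^{-1} \tag{11}$$

at every $x$ and $t$, which gives the stated regularity. For one mode per beam, let $E$ be the upper right $2\times2$ block of $C$. Direct multiplication shows that

$$\Gamma^{-1}=\frac1{1+\det D}\begin{pmatrix}\mathrm{adj}\,D&E\\E^T&-\mathrm{adj}\,D^*\end{pmatrix},$$

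so Eq. (7) reduces to Eq. (5).

The second step is to solve Eq. (2). For $\chi=(u,v)^T$, define

$$I\chi=\left(-\int_x^\infty f^\dagger u,\ \int_{-\infty}^xg^\dagger u,\ \int_x^\infty f^Tv,\ -\int_{-\infty}^xg^Tv\right)^T,\qquad W\chi=\chi-\Theta\,I\chi, \tag{12}$$

with $\Theta=\Phi\Gamma^{-1}$. Applying $I$ to the columns of $\Phi$ gives $\Gamma=C+I\Phi$. Let $L=i\sigma\partial_t-h$, so that $L\Phi=0$. For a smooth, rapidly decreasing solution of $L\chi=0$,

$$(I\chi)'=\Phi^\dagger\sigma\chi,\qquad \partial_tI\chi=i(\Phi^\dagger\chi'-\Phi'^\dagger\chi).$$

With $P_0=\Theta\Phi^\dagger$ and $P_1=\Theta\Phi'^\dagger$, the product rule gives

$$L(\Theta\,I\chi)=(L\Theta)I\chi+[P_0,\sigma]\chi'+\left(2P_0'\sigma+[\sigma,P_1]\right)\chi. \tag{13}$$

Let $\sigma_x$ exchange $u$ and $v$, and let $\Sigma$ exchange the first two block columns of $\Phi$ with the last two. Equation (6) gives $\sigma_x\Phi^*=\Phi\Sigma$ and $\Sigma\Gamma^*\Sigma=-\Gamma$. Hence $\sigma_xP_i^*\sigma_x=-P_i$ for $i=0,1$. Since $P_0$ is also Hermitian, it is a real multiple of $\sigma$, and the term in $\chi'$ drops out of Eq. (13). Also $(P_1)_{21}=-(P_1)_{12}^*$, so the last bracket is exactly $-\mathcal V$, with the entries (7).

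The same calculation applies with $\chi$ replaced by $\Phi$ and $I\chi$ by $\Gamma$. Because $\Theta\Gamma=\Phi$, it gives $L\Theta=\mathcal V\Theta$. Substituting this in Eq. (13) yields $LW\chi=\mathcal VW\chi$. Thus $W$ turns free solutions into solutions of Eq. (2).

The map $W$ is a Bogoliubov transformation. It commutes with $\chi\mapsto\sigma_x\chi^*$ by the symmetry just used, and

$$(W\chi)^\dagger\sigma W\chi=\chi^\dagger\sigma\chi-\left[(I\chi)^\dagger\Gamma^{-1}I\chi\right]' .$$

The bracket vanishes at both infinities. At $+\infty$, only components 2 and 4 of $I\chi$ survive, while rows 1 and 3 of $\Gamma$ force those components of $\Gamma^{-1}I\chi$ to vanish. At $-\infty$ the roles are exchanged. So $W^\dagger\sigma W=\sigma$. Since $W-1$ is compact by Eq. (15) below, $W$ is invertible. Solutions of Eq. (2) are unique because $\mathcal V$ is bounded. Its propagator is therefore

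$$\mathcal U=W(t_1)\,\mathcal U_0\,W(t_0)^{-1}, \tag{14}$$

where $\mathcal U_0$ is the propagator for $\mathcal V=0$.

The third step is to estimate $W$ after and before the crossing. We write $\|\cdot\|_{\rm HS}$ for the Hilbert-Schmidt norm. By Eq. (3), $\Phi$ has norm $\sqrt\lambda$ as a map into $L^2$, and $\chi\mapsto(I\chi)(x)$ has norm at most $\sqrt\lambda$.

The operator $K=\Phi CI$ is off-diagonal. One block has kernel $f(x)g(y)^T$ for $x>y$ and $g(x)f(y)^T$ for $x<y$, and the other is its conjugate. Thus $\|K\|_{\rm HS}^2\le4q$. The identity $\Gamma^{-1}=C-C(I\Phi)\Gamma^{-1}$ shows that $(1-W)\chi$, evaluated at $x$, equals $K$ applied to the function $\chi-\Phi\,\Gamma(x)^{-1}(I\chi)(x)$, evaluated at $x$. By Eq. (11), the map from $\chi$ to this function has norm at most $1+\lambda/(1-\lambda)$. Hence

$$\|W-1\|_{\rm HS}\le\frac{2\sqrt q}{1-\lambda}. \tag{15}$$

For the other estimate, take $\chi=(w,Z^*w)^T$ with $w\in L^2$. Then $(0,Z^*w)^T=\Phi z$ with $z=(0,0,\int g^\dagger w,\int f^\dagger w)^T$. Since $W\Phi z=\Theta Cz$, we find

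$$W\chi=(w,0)^T-\Phi\xi,\qquad \Gamma\xi=(a,b,0,0)^T,\qquad a=\int_{-\infty}^xf^\dagger w,\quad b=-\int_x^\infty g^\dagger w .$$

The lower component of $W\chi$ is $\tilde v=-f^*\xi_3-g^*\xi_4$. Combining rows 1 and 4 of $\Gamma$, and then rows 2 and 3, gives

$$(1-FG^*)\xi_4=-a+J\xi_2+FJ^T\xi_3,\qquad (1-GF^*)\xi_3=b-J^\dagger\xi_1-GJ^*\xi_4 .$$

Fix $x$, regard $a$, $b$ and $\xi$ as linear maps of $w$, and put $\alpha^2=\int_{-\infty}^x|f|^2$ and $\beta^2=\int_x^\infty|g|^2$. Then

$$\|a\|_{\rm HS}=\alpha,\qquad \|b\|_{\rm HS}=\beta,\qquad \|J\|_{\rm HS}\le\sqrt\lambda\min(\alpha,\beta),\qquad \|\xi\|\le\frac{\sqrt\lambda}{1-\lambda}.$$

With $\|F\|,\|G\|\le\lambda$ we obtain

$$\|\xi_4\|_{\rm HS}\le\frac{\alpha}{1-\lambda^2}\left[1+\frac{\lambda(1+\lambda)}{1-\lambda}\right]\le\frac{\alpha}{(1-\lambda)^2},$$

and likewise $\|\xi_3\|_{\rm HS}\le\beta/(1-\lambda)^2$. Since $\int|g|^2\alpha^2=\int|f|^2\beta^2=p$, it follows that

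$$\|w\mapsto\tilde v\|_{\rm HS}\le\frac{2\sqrt p}{(1-\lambda)^2}. \tag{16}$$

The last step is to convert these estimates into a statement about the state. For a Bogoliubov transformation $X$, let $[X]=\|X_{21}\|_{\rm HS}$. When this is finite, $X$ is implemented by a unitary operator $\hat X$ [25]. The state $\hat X|0\rangle$ is then a product of squeezed vacua with $\sum_i\sinh^2s_i=[X]^2$. Its vacuum probability is $\prod_i(\cosh s_i)^{-1}\ge1-[X]^2/2$. Moreover $[X^{-1}]=[X]$, and the diagonal blocks of $X$ have norm at most $(1+[X]^2)^{1/2}$. Multiplying block matrices then shows that $\mathrm{arsinh}[X]$ is subadditive under products.

The target is $\hat S|0\rangle$, where

$$S=\begin{pmatrix}\mathcal N&Z\mathcal N^*\\Z^*\mathcal N&\mathcal N^*\end{pmatrix},\qquad \mathcal N=(1-ZZ^*)^{-1/2},\qquad \|S^{\pm1}\|^2=\frac{1+\lambda}{1-\lambda}.$$

The modes evolve freely, so $S(t_1)\mathcal U_0=\mathcal U_0S(t_0)$. Equation (14) becomes $\mathcal U=S(t_1)Y$, with

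$$Y=X_+\,\mathcal U_0\,X_-^{-1},\qquad X_+=(S^{-1}WS)(t_1),\qquad X_-=(WS)(t_0).$$

The two off-diagonal blocks of $X_+$ have equal norms, so Eq. (15) gives $[X_+]\le2\sqrt{2q(t_1)}/(1-\lambda)^2$. Equation (16) gives $[X_-]\le2\sqrt{p(t_0)}/(1-\lambda)^{5/2}$. As $[\mathcal U_0]=0$, we conclude that $[Y]\le\sinh\epsilon$.

The final state is $\hat S\hat Y|0\rangle$, so $\mathcal F=|\langle0|\hat Y|0\rangle|^2\ge1-[Y]^2/2$. The squeezer acts trivially outside the prescribed modes, so $N_{\rm out}\le[Y]^2$. This proves Eq. (8).

We can now compare the correlations with those of Ref. [8]. In the harmonic guide, a further quarter period turns the separation of the beams in position into a separation in momentum. For one mode per beam the state is proportional to $\sum_l\lambda^l|l,l\rangle$, with mean population $N$ per beam. The local and cross correlations are

$$g_L^{(2)}(k,\tilde k)=2,\qquad g_C^{(2)}(k,\tilde k)=2+1/N \tag{17}$$

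for all momenta in the respective beams. Both extend over the whole beam, so neither is wider than the other, and the number difference has zero variance. The mode shapes do not change with $N$. With two modes per beam and $\lambda_1=\lambda_2$, the one-pair component is the four-mode Bell state on which Refs. [6,7] rely, and no other mode is populated.

The momenta can be tuned in a free guide or a lattice as well. Let $U$ be static and periodic, or zero. Build finitely many modes as smooth superpositions of Bloch waves from two closed intervals inside a band. Suppose the group velocities lie below some $v_*$ for $f$ and above it for $g$. For $x$ on the opposite side of $v_*t$ from a packet, the phase $kx-\mathcal E(k)t$, with $\mathcal E$ the band energy, has a $k$ derivative of magnitude at least a constant times $|x-v_*t|+|t|$. Repeated integration by parts shows that $p(-T)$ and $q(T)$ fall faster than any power of $T$. By Eq. (8), so does the error of a pulse lasting from $-T$ to $T$.

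For $U=0$ and narrow spectra centered on $k_1<k_2$, the pairing field is an envelope times $e^{i(Qx-\varpi t)}$, with $Q=k_1+k_2$ and $\varpi=k_1^2+k_2^2$. The Raman coupling is then a moving lattice with a shaped envelope, and

$$k_{1,2}=\frac Q2\mp\sqrt{\frac\varpi2-\frac{Q^2}4}. \tag{18}$$

The two momenta can be set independently of each other and of the population.

High population does not require a dense pump. In Eq. (5), the Cauchy-Schwarz inequality gives $|J|^2\le(\lambda-F)G$, so $\tau\ge1-\lambda^2$. If both spectra are confined to intervals of width $\kappa$, the same inequality in Fourier space gives

$$|\Delta|\le\frac{\lambda\,\kappa\,(k_2-k_1+\kappa)}{\pi(1-\lambda^2)} .$$

The condition $|\Delta|<|c_2|n$ is therefore met at any given uniform density, momenta and population by making the packets long enough.

For an order of magnitude only, neglect spreading and $J$, and take envelopes $\mathrm{sech}(x/\ell)$ with relative velocity $\delta v$. Equation (5) then gives $|\Delta|\lesssim\hbar\,\delta v/\ell$ at every gain. For $\delta v=2$ cm/s and $|c_2|n/2\pi\hbar=100$ Hz, this calls for $\ell\gtrsim30\ \mu$m.

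Small pump errors reduce the fidelity only at second order. Consider the half-period protocol with errors such that $\|\delta V\|_\infty+\|\delta\Delta\|_\infty+\|\delta\Delta\|_{L^2}\le\eta\le1$ at all times. Write the perturbed propagator as $\mathcal U(t)Y(t)$, so that $i\partial_tY=AY$ with $A=\mathcal U^{-1}\sigma\,\delta\mathcal V\,\mathcal U$. By Eqs. (14) and (15), $\mathcal U-\mathcal U_0$ has bounded Hilbert-Schmidt norm. Up to a term of order $\eta$ in that norm, therefore,

$$A_{21}=-\partial_tB,\qquad B=\int_{t_0}^t u_s^T\,\delta\Delta^*(s)\,u_s\,ds,$$

where $u_s$ is the oscillator propagator from $t_0$ to $s$. The pointwise square of the oscillator kernel over a time $s$ is $(\omega/8\pi|\sin\omega s|)^{1/2}$ times a unitary kernel, that of an oscillator of twice the mass. Hence

$$\|B\|_{\rm HS}^2\le\eta^2\iint ds\,d\tilde s\left(\frac{\omega}{8\pi|\sin\omega(s-\tilde s)|}\right)^{1/2}=O(\eta^2).$$

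The operator $Y_{21}-iBY_{11}$ starts at zero and obeys a linear equation with bounded generator $-iA_{22}$ and a source of Hilbert-Schmidt norm $O(\eta)$. Thus $[Y]=O(\eta)$ and $1-\mathcal F=O(\eta^2)$, with a constant that depends on the target and the trap.

This bound applies to quasicondensate phase fluctuations, one cause of broadening named in Ref. [8]. A phase error $\delta\theta$ gives $|\delta\Delta|\le2|\Delta||\delta\theta|$, so it matters only where the pairing field is appreciable.

The exactness claimed here is that of the one-dimensional Bogoliubov model. We have not treated transverse excitation, pump depletion, collisions between emitted atoms, or the growth of excitations within the pump sublevels. The scheme also needs a species with coherent spin exchange, and light shaped in both space and time, so it is more demanding than the helium source of Ref. [8].

In summary, Eqs. (7), (9) and (10) give explicit light fields for twin beams with prescribed modes, momenta and populations. With one mode per beam, every emitted pair can take part in an interference experiment, from the regime of isolated pairs to that of strong squeezing.

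---

[1] N. Quesada and J. E. Sipe, Phys. Rev. A **90**, 063840 (2014).

[2] M. Houde and N. Quesada, AVS Quantum Sci. **5**, 011404 (2023).

[3] F. Arzani, C. Fabre, and N. Treps, Phys. Rev. A **97**, 033808 (2018).

[4] M. Cortinovis, F. Lingua, and D. B. Haviland, arXiv:2512.15453.

[5] R. Lopes *et al.*, Nature **520**, 66 (2015).

[6] P. Dussarrat *et al.*, Phys. Rev. Lett. **119**, 173202 (2017).

[7] Y. S. Athreya *et al.*, arXiv:2609.02009.

[8] M. Bonneau *et al.*, Phys. Rev. A **87**, 061603(R) (2013).

[9] K. M. Hilligsøe and K. Mølmer, Phys. Rev. A **71**, 041602(R) (2005); G. K. Campbell *et al.*, Phys. Rev. Lett. **96**, 020406 (2006).

[10] R. Bücker *et al.*, Nat. Phys. **7**, 608 (2011).

[11] V. Gondret *et al.*, arXiv:2506.22024.

[12] F. Finger *et al.*, Phys. Rev. Lett. **132**, 093402 (2024).

[13] F. Anders *et al.*, Phys. Rev. Lett. **127**, 140402 (2021).

[14] T. Wasak *et al.*, New J. Phys. **16**, 013041 (2014).

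[15] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[16] R. Hirota and Y. Ohta, J. Phys. Soc. Jpn. **60**, 798 (1991).

[17] S. Kakei, Phys. Lett. A **264**, 449 (2000).

[18] D. J. Kaup, J. Math. Phys. **22**, 1176 (1981).

[19] D. Fujiwara, J. Anal. Math. **35**, 41 (1979); Duke Math. J. **47**, 559 (1980).

[20] H. Pu and P. Meystre, Phys. Rev. Lett. **85**, 3987 (2000); L.-M. Duan *et al.*, *ibid.* **85**, 3991 (2000).

[21] K. Kim *et al.*, Phys. Rev. Lett. **127**, 043401 (2021).

[22] G. R. Dennis and M. T. Johnsson, arXiv:1008.1831.

[23] S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010).

[24] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).

[25] D. Shale, Trans. Am. Math. Soc. **103**, 149 (1962).
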